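\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\cA{\mathcal A}
\newcommand\cC{\mathcal C}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cK{\mathcal K}
\newcommand\cL{\mathcal L}
\newcommand\cS{\mathcal S}
\newcommand\cV{\mathcal V}
\newcommand\fh{\mathfrak h}
\newcommand\bbR{\mathbb R}
\newcommand\bbC{\mathbb C}
\newcommand\bbP{\mathbb P}
\newcommand\Gr{\operatorname{Gr}}

\title{C-class equations with algebraic linearizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

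\begin{abstract}
Cartan called a class of differential equations a C-class if the differential invariants of its members are first integrals. \v Cap, Doubrov and The proved that ODE whose linearizations along solutions are trivializable form C-classes. We show that it suffices for the linearizations to be algebraic, of any degree and genus. This holds for systems of arbitrary, possibly mixed, orders, and it extends to PDE of finite type.

For equations without symmetries the condition is also necessary: the linearizations are algebraic if and only if any two differential invariants are algebraically dependent over the invariants which are first integrals. Such equations are solved without integration. They are described by explicit Wronskian conditions and, unlike the Wilczynski--flat equations, they realize every finite jet of an ODE of uniform order.
\end{abstract}

\maketitle

\section{Introduction}

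Let $\cE$ be a system of ODE
\begin{equation}\label{E:ODE}
u_a^{(n_a+1)}=f_a\bigl(t,(u_b^{(j)})_{1\le b\le m,\ 0\le j\le n_b}\bigr),\qquad a=1,\dots,m,
\end{equation}
with smooth right hand sides and all $n_a\ge1$. We exclude a single equation of second order, and we view $\cE$ up to contact transformations, which for $m\ge2$ are point transformations. Locally, the solutions form a manifold $\cS$ of dimension $N=\sum_a(n_a+1)$. In \cite{Car}, \'E.~Cartan singled out the classes of equations whose differential invariants are first integrals, and named them C-classes. A member of such a class which has enough invariants is solved by differentiation and elimination alone.

Cartan treated scalar equations of low order, Bryant \cite{Bry} those of order four, and Grossman \cite{Grs} systems of order two. The remaining cases with $n_1=\dots=n_m=n$ were settled by \v Cap, Doubrov and The \cite{CDT}. They proved that the canonical Cartan geometry of $\cE$ descends to $\cS$ exactly when the generalized Wilczynski invariants of \cite{Dou} vanish. By results of Wilczynski \cite{Wil} and Se-ashi \cite{Se}, this means that the linearization of $\cE$ along each solution can be transformed to $v^{(n+1)}=0$. Later work on C-classes, such as \cite{KT}, rests on this characterization.

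So this particular geometry descends for no further equation. Cartan's question, however, is about invariants, and it remains to decide whether there are other C-classes. Some equations with nonzero Wilczynski invariants are known to induce geometric structures on $\cS$, see \cite{GN,DZ1}. The example closest to this article is due to Kry\'nski and Makhmali \cite{KM}, who study pairs of second order ODE inducing a field of Cayley cubics. On the other hand, Frelik and Kry\'nski \cite{FK} recently showed that a scalar ODE of order at least four is linear if all its linearizations are equivalent to one fixed generic equation. For mixed orders, symmetries and flag structures are studied in \cite{DZ2}.

To make the question precise, we use all scalar differential invariants which are rational in the derivatives of the $f_a$ (Definition \ref{D:inv}). One cannot ask that each of them be a first integral. In that case at most $m$ of them are independent (Proposition \ref{P:literal}), which is never enough to solve the equation. In \cite{CDT}, accordingly, the first integrals are the invariants of the descended geometry. One invariant has to be admitted as a parameter along the solutions, and we admit nothing more. Throughout, \emph{generically} means near each point of a dense open subset.

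\begin{defn}\label{D:C}
The system $\cE$ has \emph{Cartan's property} if any two differential invariants generically satisfy a nontrivial polynomial relation whose coefficients are both differential invariants and first integrals.
\end{defn}

We say that $\cE$ has \emph{algebraic linearizations} if, generically, the linearization along each solution can be transformed by some $(t,v)\mapsto(\lambda(t),\mu(t)v)$ into a system all of whose solutions are algebraic functions. A geometric formulation is given in Definition \ref{D:alg}. Our main result is the following.

\begin{theorem}\label{T:main}
Let $\cE$ be a system \eqref{E:ODE}.
\begin{enumerate}
\item If $\cE$ has algebraic linearizations, then it has Cartan's property. Generically, $\cS$ then carries a first order structure which is computed without integration, determines $\cE$ locally, and has the same infinitesimal symmetries. Moreover, there are differential invariants which are first integrals and whose common level sets in $\cS$ are locally the orbits of these symmetries.
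\item If $\cE$ has no infinitesimal symmetries, then it has Cartan's property if and only if it has algebraic linearizations. In this case there generically are $N$ independent differential invariants which are first integrals, so $\cE$ is solved without integration.
\item If $n_1=\dots=n_m$, then every finite jet of $(f_a)$ at a point occurs for an equation with algebraic linearizations and without infinitesimal symmetries.
\end{enumerate}
\end{theorem}

Part (1) weakens the hypothesis of \cite[Theorem 1.2 and Corollary 4.4]{CDT} from trivializable to algebraic linearizations, and it allows mixed orders. The structure which descends is in general no longer the canonical Cartan geometry, and our statements are generic. The Wilczynski--flat equations are those of the least possible degree (Remark \ref{R:degree}), and by part (3) they form a thin subset of the new class.

Part (2) shows that the hypothesis cannot be weakened further. Its assumption on symmetries cannot be dropped (Example \ref{X:sym}), but a converse modulo symmetries holds for all equations (Theorem \ref{T:converse}). We also obtain explicit classes $\cA_1,\cA_2,\dots$ with Cartan's property, such that every class with this property whose generic member has no symmetries lies in one of them (Corollary \ref{C:classes}).

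The article is organized as follows. In \S\ref{S:setup} we describe equations as pairs of distributions, in a form which includes PDE of finite type, and define their invariants. In \S\ref{S:sym} we show that the invariants separate the orbits of the symmetries. This adapts an argument of Gromov \cite{Gro} for rigid geometric structures and needs no Cartan connection. The main result is proved in \S\ref{S:main}, which ends with examples and a discussion of other readings of Cartan's definition.

\section{Invariants and C-class via the space of solutions}\label{S:setup}

All considerations are local. To prove that a statement holds generically, it suffices to prove it on a nonempty open subset of any given open set. We therefore shrink domains freely.

\subsection{Equations as pairs of distributions}\label{S:pairs}

View \eqref{E:ODE} as a manifold $\cE$ with coordinates $t$ and $u^a_j$, $0\le j\le n_a$. The total derivative $\frac d{dt}$ spans a line bundle $E\subset T\cE$. Its annihilator $E^\perp$ has the basis $\theta^a_j=du^a_j-(\frac d{dt}u^a_j)\,dt$, and the Lie derivative $\cL$ along $\frac d{dt}$ acts by
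\begin{equation}\label{E:Lie}
\cL\theta^a_j=\theta^a_{j+1}\quad(j<n_a),\qquad
\cL\theta^a_{n_a}=\sum_{b,j}\frac{\partial f_a}{\partial u^b_j}\,\theta^b_j.
\end{equation}
Let $U\subset E^\perp$ be spanned by $\theta^1_0,\dots,\theta^m_0$. Its kernel is the preimage of the contact distribution under the submersion $\cE\to J^1(\bbR,\bbR^m)$, and the fibers of this submersion are the Cauchy characteristics of that kernel. Hence isomorphisms of pairs $(E,U)$ are the same as contact equivalences of equations.

We need only a few properties of this pair. From now on, an \emph{equation} is a manifold $\cE$ of dimension $p+N$ with an involutive distribution $E$ of rank $p\ge1$ and a subbundle $U\subset E^\perp$ of rank $m\geq 1$, subject to (A1)--(A3) below. Leaves of $E$ are called solutions, and $\cS$ is a local leaf space. We write $U^{(j)}$ for the span of the Lie derivatives of order at most $j$ of sections of $U$ along sections of $E$.
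\begin{enumerate}
\item[(A1)] The map $E\otimes U\to E^\perp/U$ induced by the Lie derivative is injective.
\item[(A2)] $U^{(j)}=E^\perp$ for large $j$.
\item[(A3)] If $m=1$, no nonzero covector on $\cS$ lies in $U^{(1)}$ along an open part of a solution.
\end{enumerate}
For \eqref{E:ODE} we have $p=1$, and (A1), (A2) follow from \eqref{E:Lie}. If $m=1$, then $n_1\ge2$, and $\cL(a\theta_0+b\theta_1)=a'\theta_0+(a+b')\theta_1+b\theta_2$ vanishes along a solution only if $a=b=0$. This gives (A3).

Next, let $\cE\subset J^k(\bbR^p,\bbR^m)$ be a completely integrable system of PDE of finite type. This means that the Cartan distribution restricts to an involutive distribution $E$ on $\cE$ which projects isomorphically to $\bbR^p$. Assume that $\cE\to J^1$ is a submersion, and define $U$ as above. The analogue of \eqref{E:Lie} gives (A1) and (A2). So such systems are equations in our sense if $m\ge2$, or if $m=1$ and (A3) holds.

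\subsection{The linearization}\label{S:lin}

A \emph{flow box} is a product chart $(y,s)\in\bbR^p\times\bbR^N$ in which $E$ is spanned by the $\partial_{y^i}$. Its connected slices $s=\mathrm{const}$ are the \emph{plaques}. On a flow box, $E^\perp$ is the pullback of $T^*\cS$, so $U$ defines a map
\[
\gamma:\cE\to\Gr(m,T^*\cS).
\]
By (A1), it is an immersion on each plaque. We can thus choose \emph{adapted coordinates}, that is, a flow box in which $U$ is spanned by the forms
\begin{equation}\label{E:c}
ds^a-\sum_{b>m}c^a_b(y,s)\,ds^b,\qquad a=1,\dots,m,
\end{equation}
and $y^1,\dots,y^p$ are among the functions $c^a_b$.

\begin{defn}\label{D:alg}
An equation has \emph{algebraic linearizations} if, generically, $\gamma$ maps each plaque into an algebraic subset of dimension $p$ of $\Gr(m,T_s^*\cS)$.
\end{defn}

For \eqref{E:ODE}, the map $v\mapsto(\theta^a_0(v))_a$ identifies $T_s\cS$ with the solution space of the linearization along $s$. A transformation $(t,v)\mapsto(\lambda(t),\mu(t)v)$ only reparametrizes the curve $\gamma$. Passing to the parameter $y$ and the basis \eqref{E:c} is such a transformation, and it turns a basis of solutions into the columns of the matrix $(\mathrm{id},-c)$. So Definition \ref{D:alg} agrees with the description in the introduction.

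\begin{remark}\label{R:degree}
Let $p=1$, and suppose that $\gamma$ maps a plaque into an irreducible curve of Pl\"ucker degree $\delta$. Let $C$ be the normalization of its complexification and $\cV\to C$ the dual of the tautological bundle. The space $T_s\cS$ generates $\cV$, and it injects into $H^0(C,\cV)$ by (A2). Any $m-1$ general sections span a trivial subbundle with quotient $\det\cV$, so
\[
N\le m-1+h^0(C,\det\cV)\le m+\delta.
\]
Equality forces $C\cong\bbP^1$ and $T_s\cS\otimes\bbC=H^0(C,\cV)$. As $C$ has real points, $\cV$ then splits into line bundles over $\bbR$, and the linearization is equivalent to a system $v_a^{(k_a)}=0$. Conversely, such a system has $\delta=N-m$. Thus, for equal orders, Wilczynski--flatness means that the linearizations are algebraic of the minimal degree $N-m$.
\end{remark}

\subsection{Differential invariants}\label{S:inv}

In a chart, the pair $\sigma=(E,U)$ is a map from $\bbR^{p+N}$ to a flag manifold. Let $Y_k$ be the real algebraic variety of $k$-jets at $0$ of such maps. The Zariski connected group $G$ of $(k+1)$-jets of diffeomorphisms fixing $0$ acts algebraically on $Y_k$. The $(k+1)$-jets of centered charts form a principal $G$-bundle $\cF\to\cE$, and $\sigma$ defines an equivariant map $\sigma_k:\cF\to Y_k$.

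\begin{defn}\label{D:inv}
A smooth function $I$ on an open subset of $\cE$ is a \emph{differential invariant} if locally there is a rational function $R$ on some $Y_k$ with the following property. For each point $x$, the function $R$ is regular at $\sigma_k(z)$ for some $z\in\cF_x$, and $R(\sigma_k(z))=I(x)$ for all such $z$.
\end{defn}

We require invariance of $R$ only on the jets of the given equation. This includes the invariants which exist only on special classes. Three consequences of the definition will be used.
\begin{enumerate}
\item[(I1)] In \emph{any} coordinates, $I$ is locally a rational function of the components of $\sigma$ and their derivatives. Indeed, we may compose $R$ with an element of $G$ to make it regular at the given chart. For \eqref{E:ODE}, invariants are thus rational in the $u^b_j$ and the derivatives of the $f_a$.
\item[(I2)] A function obtained from $\sigma$ and from invariants by differentiation and rational operations, in a way independent of coordinates, is an invariant. Indeed, the charts at which finitely many such formulae are regular are Zariski dense in $\cF_x$.
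\item[(I3)] Invariants are annihilated by infinitesimal symmetries, that is, by local vector fields whose flows preserve $E$ and $U$.
\end{enumerate}
An invariant which is constant along solutions will be called an \emph{invariant first integral}. For arbitrary $p$, we say that $\cE$ has \emph{Cartan's property} if the following holds. Whenever the differentials of invariants $I_0,\dots,I_q$ are linearly dependent along $E$ on an open set, the $I_j$ generically satisfy a polynomial relation whose coefficients are invariant first integrals, one of them nowhere zero. For $p=1$ this is Definition \ref{D:C}.

\subsection{Wronskians}

The next two lemmas are versions of the classical Wronskian test for linear dependence.

\begin{lemma}\label{L:span}
Let $\mu_1,\dots,\mu_l$ be smooth $\bbR^M$-valued functions on a flow box. Let $L_x$ be the span at $x$ of the $\mu_i$ and all their $y$-derivatives. Generically, $L$ is a subbundle spanned by finitely many of these derivatives, and $L_x$ is the span of the values of the $\mu_i$ on the plaque through $x$. If $p=l=1$, the first $\dim L$ of the vectors $\mu,\mu',\mu'',\dots$ form a basis.
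\end{lemma}

\begin{proof}
Let $L^j$ be the span of the derivatives of order at most $j$. After shrinking, $L^0,\dots,L^{M+1}$ have constant rank, so $L^j=L^{j+1}$ for some $j$. Then $L^j$ is closed under the $\partial_{y^i}$, so it equals $L$ and is constant on plaques. It contains the values of the $\mu_i$ on the plaque, and it is contained in their span. If $p=l=1$, the rank grows by one at each step until it stabilizes.
\end{proof}

\begin{lemma}\label{L:rel}
Suppose that smooth functions $\phi_0,\dots,\phi_q$ on a flow box satisfy a nontrivial polynomial relation on each plaque. Then generically $P(\phi_0,\dots,\phi_q)=0$ for a polynomial $P$ whose coefficients are smooth first integrals, one of them nowhere zero. If the $\phi_i$ are invariants, the coefficients can be chosen to be invariants. If $d\phi_1,\dots,d\phi_q$ are independent along $E$, we can in addition arrange that $\partial P/\partial\phi_0$ is nowhere zero.
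\end{lemma}

\begin{proof}
The set of $s$ whose plaque carries a relation of degree at most $d$ is closed. By Baire's theorem, it has an interior point for some $d$. Apply Lemma \ref{L:span} to the vector $\mu$ of all monomials of degree at most $d$ in the $\phi_i$. The annihilator of $L$ is nonzero and constant on plaques, and any vector of its reduced echelon basis gives a polynomial $P$ as required. Its entries are quotients of minors formed from derivatives of $\mu$ along $E$, and they do not depend on the frame of $E$ that is used. By (I2), they are invariants if the $\phi_i$ are.

For the last claim, consider all relations of the required kind on nonempty open subsets. Choose one of least degree in $\phi_0$, and shrink so that a coefficient of top degree in $\phi_0$ is nowhere zero. The degree is positive, because $(\phi_1,\dots,\phi_q)$ has open image on each plaque. If $\partial P/\partial\phi_0$ vanished identically, it would be a relation of smaller degree. So it is nonzero on an open subset.
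\end{proof}

\section{Symmetries and completeness of the invariants}\label{S:sym}

Let $\cK_x\subset T_x\cE$ be the space of values at $x$ of the infinitesimal symmetries defined near $x$. We show that generically $\cK$ is the common kernel of the differentials of the invariants.

\subsection{The symmetry equations}

In adapted coordinates, write a vector field as $\xi=\eta^i\partial_{y^i}+\zeta^j\partial_{s^j}$ and put $A=(\partial\zeta^i/\partial s^j)$. Let $A\cdot c$ be the value at $c=(c^a_b)$ of the vector field induced by $A$ on the Grassmannian. Computing the Lie derivatives of $\partial_{y^i}$ and of the forms \eqref{E:c}, we see that the components of $\cL_\xi\sigma$ and the expressions
\begin{equation}\label{E:sym}
\partial\zeta/\partial y^i,\qquad A\cdot c-\xi(c)
\end{equation}
are linear combinations of each other. The $p$ components of the second expression for which $c^a_b=y^i$ express $\eta$ linearly through $A$. After eliminating $\eta$, the other components take the form
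\begin{equation}\label{E:Lambda}
\Lambda(y,s)A-\zeta^j\,\partial c/\partial s^j.
\end{equation}
Here $\Lambda(y,s)A=0$ if and only if $A\cdot c$ is tangent to the image of the plaque under $\gamma$.

Apply Lemma \ref{L:span} to the rows of $\Lambda$. Generically, the common kernel $\fh_s\subset\mathfrak{gl}(T_s\cS)$ of finitely many derivatives $\partial_y^\alpha\Lambda$ has constant dimension, and it consists of all $A$ which are tangent to the image of the plaque at each of its points.

\begin{lemma}\label{L:finite}
Put $V=T_s\cS$. For large $r$, the prolongation $\fh_s^{(r)}=(S^{r+1}V^*\otimes V)\cap(S^rV^*\otimes\fh_s)$ is zero.
\end{lemma}

\begin{proof}
The graded dual of $V\oplus\bigoplus_{r\ge0}\fh_s^{(r)}$ is a finitely generated module over the polynomial functions on $V^*$. The nonzero points of its complex support are the covectors $\beta$ with $\beta\otimes v\in\fh_s\otimes\bbC$ for some $v\ne0$. By the Nullstellensatz, it suffices to show that there are none.

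Suppose that $\beta\otimes v\ne0$ lies in $\fh_s\otimes\bbC$. By (A2), there is an open part of the plaque on which $U$ does not annihilate $v$. At each point of it, the map $U\to V^*/U$ given by $\alpha\mapsto\alpha(v)\beta$ equals the Lie derivative in the direction of some element of $E\otimes\bbC$. If $m=1$, this shows that $\beta\in U^{(1)}\otimes\bbC$, contrary to (A3). If $m\ge2$, the map is injective or zero by (A1). Having rank at most one, it is zero. So $\beta$ is a section of $U\otimes\bbC$ with vanishing derivatives along $E$, contrary to (A1).
\end{proof}

\begin{lemma}\label{L:formal}
Generically, $\cK$ is a subbundle, and there is an integer $k$ such that $\xi(x)\in\cK_x$ whenever the $k$-jet of $\cL_\xi\sigma$ vanishes at $x$.
\end{lemma}

\begin{proof}
Choose $r\ge1$ with $\fh_s^{(r)}=0$ at one point, and hence nearby. Let $w(\xi)$ be the vector of all $s$-derivatives of $\zeta$ of order at most $r$. We write $\equiv$ for equality of linear differential operators in $\xi$ modulo combinations, with smooth coefficients, of the expressions \eqref{E:sym} and their derivatives.

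We have $\partial_{y^i}w(\xi)\equiv0$, and $\xi\equiv Tw(\xi)$ for a smooth matrix $T$. Differentiating \eqref{E:Lambda} in $y$ and then $r$ times in $s$, we find that $(\partial_y^\alpha\Lambda)\,\partial_s^\nu A$, for $|\nu|=r$, is congruent to a linear expression in $w(\xi)$. Since $\fh_s^{(r)}=0$, these congruences can be solved for all $s$-derivatives of $\zeta$ of order $r+1$. Hence $dw(\xi)\equiv\Omega\,w(\xi)$ for a matrix $\Omega$ of one-forms.

Let $\cC$ be the module of smooth row vectors $C$ with $Cw(\xi)\equiv0$. Differentiation shows that $\cC$ is stable under the connection dual to $d-\Omega$, and that it contains the rows of the curvature of $d-\Omega$. Restrict to a neighborhood of a point where the values of $\cC$ have maximal rank. There the common kernel $W$ of $\cC$ is a subbundle, defined by finitely many $C_i\in\cC$, on which $d-\Omega$ induces a flat connection.

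For any vector function $w$, the expressions \eqref{E:sym} for the field $Tw$ have the form $C'w+C''(dw-\Omega w)$ with fixed matrices $C'$ and $C''$. Substituting $w=w(\xi)$ shows that the rows of $C'$ lie in $\cC$. So $Tw$ is a symmetry for each parallel section $w$ of $W$, and $TW_x\subset\cK_x$.

Finally, choose $k$ so that the congruences $C_iw(\xi)\equiv0$ and $\xi\equiv Tw(\xi)$ involve at most $k$ derivatives of \eqref{E:sym}. If the $k$-jet of $\cL_\xi\sigma$ vanishes at $x$, then $\xi(x)\in TW_x$. In particular $\cK=TW$, which has constant rank after shrinking.
\end{proof}

\subsection{Completeness}

We use Rosenlicht's theorem \cite{Ros} in the following form. Let a connected algebraic group act on an irreducible complex variety $Z$, all defined over $\bbR$. Then there are real invariant rational functions $R_1,\dots,R_l$ which are regular and separate the orbits on a nonempty invariant Zariski open subset $Z^0$. By generic smoothness, we may assume that $Z^0$ is smooth and that the common kernel of the $dR_j$ on $Z^0$ is the tangent space to the orbit.

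\begin{prop}\label{P:complete}
Generically, there are differential invariants $I_1,\dots,I_l$ with $\bigcap_j\ker dI_j=\cK$.
\end{prop}

\begin{proof}
Take $k$ from Lemma \ref{L:formal}. Shrink $\cE$ so that the Zariski closure $Z$ of $\sigma_k(\cF)$ in the complexification of $Y_k$ does not decrease under further shrinking. It is $G$-invariant and defined over $\bbR$. Its irreducible components are $G$-invariant too, so their preimages are finitely many closed unions of fibers covering $\cF$. One of them has an interior point, and therefore $Z$ is irreducible.

Choose $R_j$ and $Z^0$ as above. Shrinking again, we have $\sigma_k(\cF)\subset Z^0$, and the functions $R_j\circ\sigma_k$ define differential invariants $I_j$. By (I3), their differentials annihilate $\cK$.

Conversely, let $\xi(x)$ be annihilated by all $dI_j$. Let $\hat\xi$ be the natural lift of $\xi$ to $\cF$, and let $z\in\cF_x$. Then $d\sigma_k(\hat\xi_z)$ is tangent to the $G$-orbit. By adding to $\xi$ a field vanishing at $x$, we can change $\hat\xi_z$ by any vertical vector. So we may assume that $d\sigma_k(\hat\xi_z)=0$. This says that the $k$-jet of $\cL_\xi\sigma$ vanishes at $x$, and Lemma \ref{L:formal} gives $\xi(x)\in\cK_x$.
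\end{proof}

\section{Algebraic linearizations and the main result}\label{S:main}

\subsection{Algebraic linearizations imply Cartan's property}

A \emph{Nash function} is a real analytic algebraic function. Nash functions are preserved by differentiation and by rational operations with nonvanishing denominators. By the Jacobian criterion, Nash functions on a connected open set whose differentials are everywhere dependent are algebraically dependent.

\begin{theorem}\label{T:direct}
An equation with algebraic linearizations has Cartan's property.
\end{theorem}

\begin{proof}
Fix adapted coordinates. Call a smooth function \emph{admissible} if, generically, its restriction to each plaque is a Nash function of $y$. Admissible functions are preserved by rational operations and by the $\partial_{y^i}$.

By hypothesis, the $p+1$ functions $c^a_b,y^1,\dots,y^p$ satisfy a nontrivial relation on each plaque. By Lemma \ref{L:rel} and the implicit function theorem, each $c^a_b$ is admissible.

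The essential point is that admissibility survives differentiation transverse to the solutions. If $\phi$ is admissible, Lemma \ref{L:rel} generically gives a relation $P(s,y,\phi)=0$ which is polynomial in $(y,\phi)$, smooth in $s$, and has $\partial P/\partial\phi\ne0$. Then
\[
\frac{\partial\phi}{\partial s^j}=-\frac{\partial P/\partial s^j}{\partial P/\partial\phi}(s,y,\phi)
\]
is a rational function of $y$ and $\phi$ on each plaque, so it is admissible.

Thus all partial derivatives of the $c^a_b$ are admissible. In adapted coordinates $E$ has constant components, so by (I1) every differential invariant is admissible. Invariants whose differentials are dependent along $E$ are therefore, generically, algebraically dependent on each plaque. By Lemma \ref{L:rel}, they satisfy a relation whose coefficients are invariant first integrals.
\end{proof}

\begin{prop}\label{P:separate}
If an equation has Cartan's property, then generically there are invariant first integrals $s^1,\dots,s^q$ whose differentials form a basis of $(E+\cK)^\perp$.
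\end{prop}

\begin{proof}
Take $I_1,\dots,I_l$ from Proposition \ref{P:complete}. After shrinking and renumbering, the restrictions of $dI_1,\dots,dI_e$ to $E$ are independent and span those of all $dI_j$. For $j>e$, Cartan's property and Lemma \ref{L:rel} give a relation $P_j(I_j,I_1,\dots,I_e)=0$ with $\partial P_j/\partial I_j\ne0$. Let $a_\nu$ run through the coefficients of the $P_j$, which are invariant first integrals.

Differentiating the relations shows that the $da_\nu$ together with $dI_1,\dots,dI_e$ span $\cK^\perp$. A combination of these forms annihilates $E$ exactly if it does not involve $dI_1,\dots,dI_e$. So the $da_\nu$ span $(E+\cK)^\perp$, and we select a basis from them.
\end{proof}

\subsection{The converse}

Note that $(E+\cK)^\perp$ in Proposition \ref{P:separate} is the pullback of the conormal bundle to the orbits of the symmetries in $\cS$.

\begin{theorem}\label{T:converse}
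Let $\cE$ be an equation with Cartan's property, and let $j\ge0$. Generically, along each plaque the subspace $U^{(j)}\cap(E+\cK)^\perp$ of $T_s^*\cS$ moves in an algebraic subset of dimension at most $p$ of a Grassmannian. In particular, if $\cE$ has no infinitesimal symmetries, then it has algebraic linearizations.
\end{theorem}

\begin{proof}
After shrinking, $U^{(j)}$ and the intersection have constant rank. Write the intersection in reduced echelon form with respect to the basis $ds^1,\dots,ds^q$ of Proposition \ref{P:separate}. This basis is constant along plaques, so the entries $\phi_i$ are affine coordinates of the moving subspace. By (I2), they are differential invariants.

We may assume that $d\phi_1,\dots,d\phi_e$ are independent along $E$ and span all $d\phi_i$ along $E$, so that $e\le p$. Cartan's property and Lemma \ref{L:rel} give relations $P_i(\phi_i,\phi_1,\dots,\phi_e)=0$ with $\partial P_i/\partial\phi_i\ne0$ for all $i>e$. For fixed $s$, these equations and inequalities define a smooth quasi-affine variety of dimension $e$ which contains the image of the plaque. Its closure is the required set. For the last claim take $\cK=0$ and $j=0$.
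\end{proof}

\subsection{The structure on the space of solutions}

We now return to \eqref{E:ODE}. Put $\Theta=\theta^1_0\wedge\dots\wedge\theta^m_0$, and let $L_d\subset S^d\bigwedge^mE^\perp$ be spanned by the symmetric power $\Theta^d$ and its iterated Lie derivatives. By \eqref{E:Lie}, this space is computed from the $f_a$ by differentiation. By Lemma \ref{L:span}, it generically descends to a subbundle of $S^d\bigwedge^mT^*\cS$. Its annihilator consists of the forms of degree $d$ in the Pl\"ucker coordinates which vanish on the image of the plaque.

Let $\cA_d$ be the class of systems for which the tensors
\begin{equation}\label{E:Wronski}
\cL^j(\Theta^d),\qquad 0\le j<\tbinom{d+2}2,
\end{equation}
are linearly dependent at every point. Rescaling $\Theta$ or $\frac d{dt}$ changes this list by a triangular matrix, so $\cA_d$ is contact invariant. By \eqref{E:Lie}, it is defined by polynomial equations with integer coefficients in the $u^b_j$ and the derivatives of the $f_a$. For scalar third order ODE, $\cA_2$ expresses that $\gamma$ traces a conic, which is W\"unschmann's condition.

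\begin{prop}\label{P:descent}
A system \eqref{E:ODE} has algebraic linearizations if and only if, generically, it belongs to some $\cA_d$. In this case, generically and for large $d$, the map $\gamma$ identifies $\cE$ locally with the zero set of the annihilator of $L_d$. A local vector field on $\cS$ then preserves $L_d$ if and only if it is the projection of an infinitesimal symmetry.
\end{prop}

\begin{proof}
Let $h_d(s)$ be the dimension of the span of the values of $\Theta^d$ on the plaque over $s$. This is the Hilbert function of the Zariski closure of the image of the plaque. By Lemma \ref{L:span}, the tensors \eqref{E:Wronski} are generically dependent exactly where $h_d<\binom{d+2}2$.

Suppose that this inequality holds. Up to sign, $1$, $y$ and $c^a_b$ are Pl\"ucker coordinates of the basis \eqref{E:c}. The $\binom{d+2}2$ monomials of degree $d$ in these three are then dependent on each plaque. Lemma \ref{L:rel} gives relations $P^a_b(s,y,c^a_b)=0$ with $\partial P^a_b/\partial c^a_b\ne0$, so the linearizations are algebraic. Conversely, the Hilbert function of an algebraic curve grows linearly. So if the linearizations are algebraic, the closed sets $\{s:h_d(s)<\binom{d+2}2\}$ cover $\cS$, and one of them has an interior point.

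For large $d$, the homogenized $P^a_b$ are sections of the annihilator of $L_d$. By the implicit function theorem, they locally cut out $\gamma(\cE)$. Hence the lift to $\Gr(m,T^*\cS)$ of a vector field preserving $L_d$ is tangent to $\gamma(\cE)$, and it preserves $E$ and $U$. Conversely, symmetries preserve $L_d$ by naturality.
\end{proof}

For Wilczynski--flat equations, $L_d$ with large $d$ encodes the Segr\'e structure of \cite{Dou}. In general, the projective type of the curve varies from one solution to another.

We can now return to Cartan's formulation in terms of classes. Call a member $\cE_0$ of a class of systems of fixed orders \emph{generic} if every polynomial differential equation for $(f_a)$ with integer coefficients which holds for $\cE_0$ on some open set holds for all members.

\begin{cor}\label{C:classes}
All members of $\cA_d$ have Cartan's property. Conversely, if a class has a generic member with Cartan's property and without infinitesimal symmetries, then it is contained in some $\cA_d$.
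\end{cor}

\begin{proof}
The first claim follows from Proposition \ref{P:descent} and Theorem \ref{T:direct}. For the second, Theorem \ref{T:converse} and Proposition \ref{P:descent} show that the generic member satisfies the equations of some $\cA_d$ on an open set.
\end{proof}

\subsection{The size of the class}

\begin{prop}\label{P:dense}
Let $n_1=\dots=n_m=n$. Every finite jet of $(f_a)$ at a point occurs for an equation with algebraic linearizations and without infinitesimal symmetries.
\end{prop}

\begin{proof}
We first bound the set of jets of equations which have a symmetry $\xi\ne0$. If $U$ annihilated $\xi$ on a flow box, then $\zeta=0$ there by (A2), and $\xi=0$ by \eqref{E:sym}. So there is a point at which $U$ does not annihilate $\xi$.

Near such a point, a contact transformation takes $\xi$ to $\partial_{u_1}$ and keeps the solution through the point a graph over $t$. For $m\ge2$, we rectify a vector field on $\bbR^{m+1}$ which is transverse to a curve. For $m=1$, we apply Darboux's theorem to the contact form with Reeb field $\xi$, followed by a Legendre transformation if necessary. The new right hand side is independent of the variable $u_1$, so it is a function of $N$ variables.

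The $k$-jet of $(f_a)$ at that point is therefore a rational function of two data: the $k$-jet of $m$ functions of $N$ variables, and the $(k+n+1)$-jet of a diffeomorphism of $\bbR^3$ or $\bbR^{m+1}$. Since $N\ge\max(3,m+1)$, all such $k$-jets, at all base points, lie in an algebraic set $\Sigma_k$ of dimension $O(k^N)$. On the other hand, $(f_a)$ depends on $N+1$ variables. So the $k$-jets extending a given finite jet form an affine space whose dimension grows like $k^{N+1}$. For large $k$, we can choose one of them outside $\Sigma_k$.

Take an equation with this $k$-jet, and let $u=\Phi(t,s)$ be its general solution in terms of initial data. Replace $\Phi$ by its Taylor polynomial of order $k+n+1$. Near the given point, the new family is the general solution of an equation with the same $k$-jet. Its $k$-jets at nearby points avoid $\Sigma_k$, so it has no symmetries there. Its linearizations are spanned by the functions $\partial\Phi/\partial s^i$, which are polynomial in $t$.
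\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Part (1) follows from Theorem \ref{T:direct} and Propositions \ref{P:separate} and \ref{P:descent}. Part (2) follows from Theorems \ref{T:direct} and \ref{T:converse}, and from Proposition \ref{P:separate} with $\cK=0$. Part (3) is Proposition \ref{P:dense}.
\end{proof}

Theorems \ref{T:direct} and \ref{T:converse} and Proposition \ref{P:separate} were proved for all $p$. So the equivalence in part (2), and the solution without integration, also hold for the systems of PDE described in \S\ref{S:pairs}.

\begin{example}
Let $n\ge2$, and let $h$ be any smooth function of $s_0,\dots,s_n$. Near $t=0$, the family
\[
u=s_0+s_1t+\dots+s_nt^n+h(s)\,t^{n+1}
\]
is the general solution of an ODE of order $n+1$. The linearization is spanned by the functions $t^i+h_it^{n+1}$, where $h_i=\partial h/\partial s_i$. So $\gamma$ traces the projection of a rational normal curve of degree $n+1$ from a point. This point lies on the curve only if $h_i=-\lambda^{n+1-i}$ for some $\lambda$ and all $i$. Otherwise the projection has degree $n+1$, and the equation is not Wilczynski--flat. Theorem \ref{T:main}(1) applies to all these equations and to all their contact transforms.
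\end{example}

\begin{example}
The proofs of parts (1) and (2) of Theorem \ref{T:main} apply unchanged to holomorphic equations. Suppose that the solutions are open parts of the members of a holomorphic family of compact Riemann surfaces in a complex manifold. Then $T_s\cS$ consists of global sections of the normal bundle, so $\gamma$ extends meromorphically to the compact curve and is algebraic. Neither the genus nor the normal bundle is restricted, and the ambient manifold need not be algebraic.

Complete families of rational curves give the twistor examples of \cite{Dou}. The elliptic case was asked about by McKay \cite{McK}. For a different use of Cartan's equivalence method along families of compact submanifolds, see \cite{Hw}.
\end{example}

\begin{example}\label{X:sym}
Consider $u^{(n+1)}=u^{(n)}$ with $n\ge2$. Translation in $t$ and addition of solutions act transitively on $\cE$. So all invariants are locally constant, and Cartan's property holds trivially. But the curve $[1:t:\dots:t^{n-1}:e^t]$ is not algebraic. Hence the assumption on symmetries in Theorem \ref{T:main}(2) is needed.
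\end{example}

\subsection{Remark: Stronger and weaker readings of Cartan's definition}

We finally justify the exceptional invariant allowed in Definition \ref{D:C}.

\begin{prop}\label{P:literal}
If all differential invariants of \eqref{E:ODE} are first integrals, then at most $m$ of them are functionally independent.
\end{prop}

\begin{proof}
By Proposition \ref{P:complete}, generically $E\subset\cK$. Choose a symmetry $\xi$ with $0\ne\xi(x)\in E_x$. Its projection $\zeta$ to $\cS$ vanishes at the solution $s$ through $x$; let $A$ be its linear part there. The flow of $\xi$ moves $x$ along this solution and acts on $T_s\cS$ by $\exp(\tau A)$. So a vector in $\ker A$ which is annihilated by $U_x$ is annihilated by $U$ along an open part of the solution, and it is zero by (A2). Hence $\dim\ker A\le m$.

Each invariant $I$ is a function on $\cS$ with $\zeta(I)=0$, which gives $dI_s\circ A=0$. Thus the differentials of the invariants span a space of dimension at most $m$.
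\end{proof}

Since $N\ge2m$, the literal reading never yields the general solution. In the other direction, one could ask only that some suitably chosen invariants be first integrals. The structures on $\cS$ found in \cite{GN,DZ1} are natural sources of such invariants, and they do not require algebraic linearizations. We do not classify the equations with this weaker property. Theorem \ref{T:main}(2) concerns the case closest to Cartan's definition, in which the first integrals and a single parameter account algebraically for all invariants.

\end{document}
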